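# Repairing the Consecutive-Ones Property in Arbitrary Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary matrix has the consecutive-ones property if its columns can be ordered so that the ones of each row are contiguous. Restoring this property with few deletions or entry flips is a classical NP-hard task. For column deletion, constant-factor approximations and fixed-parameter algorithms have been available only for sparse matrices.

We remove this restriction. For arbitrary matrices, we give a 6-approximation for weighted column deletion and an exact algorithm that runs in $6^k\cdot\mathrm{poly}$ time for $k$ deletions. The constant is 5 for rows, and 10 for rows and columns together. We also show that flipping $k$ entries is fixed-parameter tractable, whether zeros, ones, or both may be flipped.

## 1 Introduction

Many experiments reveal a hidden linear order only through subsets that should be contiguous in it. In physical mapping, a clone covers consecutive probes of a chromosome. In archaeological seriation, a type of artifact occurs in consecutive graves. With objects as columns and subsets as rows, error-free data give a matrix with the *consecutive-ones property* (C1P), and a suitable order can be found in linear time [4].

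One unreliable probe or one wrong entry can destroy the property. We therefore look for a cheapest repair. It is convenient to treat columns as the vertices and rows as the edges of a hypergraph. The matrices with the C1P are then the *interval hypergraphs*.

**Previous Work.** Deleting columns and flipping zeros are the NP-complete problems SR14 and SR16 of Garey and Johnson [11]. Tan and Zhang [16] showed that column deletion stays hard on very sparse matrices. Dom et al. [9] gave approximation and fixed-parameter algorithms for deletion in sparse matrices. With at most $d$ ones per row, their ratios and the bases of their running times grow linearly in $d$. This left open unrestricted matrices, as well as flips.

Narayanaswamy and Subashini [13] settled the parameterized complexity of *row* deletion by reducing it to vertex deletion to interval graphs. With Cao's algorithm [5], this takes $8^k\cdot\mathrm{poly}$ time. The reduction does not apply to columns, whose deletion changes the intersection graph of the rows. Rani et al. [15] treated the stronger requirement that a matrix and its transpose both have the C1P. Pfetsch et al. [14] used branch-and-cut for flipping zeros. To our knowledge, the parameterized complexity of column deletion and of flipping has remained open for general matrices, as has constant-factor approximation for column deletion.

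Our starting point is the idea behind the storyline approximation of van Dijk et al. [8]. To delete edges from a hypergraph of rank $d$, they first destroy all small obstructions. Every remaining component has a cyclic order of cells, which they open at the cheapest position. This gives ratio $d+1$. The same scheme appears in [9] and, for proper interval graphs, in [12]. We combine it with an idea of Cao and Marx [7]: a solution either hits a small frame of a long obstruction or may be assumed to contain a minimum cut.

**Problem Definition.** Let $H=(V,E)$ be a hypergraph, possibly with repeated edges. For $S\subseteq V\cup E$, we obtain $H-S$ by discarding the edges in $S$ and removing the vertices in $S$ from $V$ and from all edges.

**Problem 1 (C1P Deletion).** Given $H$ and nonnegative weights on $V\cup E$, find a minimum-weight set $S$ such that $H-S$ is interval.

Infinite weights forbid deletions, so column deletion and row deletion are special cases. A *flip* $(v,e)$ toggles the membership of vertex $v$ in edge $e$.

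**Problem 2 (C1P Editing).** Given $H$, a budget $k$, and positive integer costs $\alpha_e$ for adding a vertex to $e$ and $\beta_e$ for removing one, find flips of total cost at most $k$ that make $H$ interval.

A cost of $k+1$ forbids the corresponding kind of flip.

**Our Results.** The following bounds hold for all matrices, and all algorithms are deterministic.

| Operation | Ratio (weighted) | Time for budget $k$ |
|---|---|---|
| delete columns | 6 | $6^k\cdot\mathrm{poly}$ |
| delete rows | 5 | $5^k\cdot\mathrm{poly}$ |
| delete rows and columns | 10 | $10^k\cdot\mathrm{poly}$ |
| flip zeros, ones, or both | – | $2^{O(k\log k)}\cdot\mathrm{poly}$ |

For rows, this improves the base 8 and, for $d\ge5$, the ratio $d+1$.

The difficulty is that the cyclic structure of [8,9] disappears when the rank is unbounded. Take a long cycle of pairs on $x_1,\dots,x_{2p}$ and add the edge $\{x_1,\dots,x_p,y\}$. There is no small obstruction, but no cyclic order has room for $y$. We show that a cyclic order does exist on all vertices that are not surrounded by a cycle. Moreover, seen from one extremal vertex, all other exceptional vertices lie in just two edges, apart from its own twins (Sect. 3). This yields the algorithms for deletions (Sect. 4) and flips (Sect. 5). Deferred proofs and open problems are in the appendix.

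## 2 Preliminaries

We add a vertex $o$ that lies in no edge and is never deleted or flipped, and we set $X=V\cup\{o\}$. A family $F$ of subsets of $X$ is *interval* (*circular*) *on* $Y\subseteq X$ if $Y$ has a linear (cyclic) order in which every set $e\cap Y$ with $e\in F$ is contiguous. By default $Y=X$.

For $z\in X$, let $F^z$ arise from $F$ by replacing each edge that contains $z$ with its complement in $X$. Edges keep their identity under this operation. Since the complement of an arc is an arc, we get the following.

**Observation 3 ([17]).** *For $z\in Y$, the family $F$ is circular on $Y$ if and only if $F^z$ is interval on $Y$. In particular, $H-S$ is interval if and only if $E\setminus S$ is circular on $X\setminus S$.*

**Obstructions.** A *cycle* consists of $g\ge3$ distinct vertices $v_1,\dots,v_g$ and edges $e_1,\dots,e_g$ with $e_i\cap\{v_1,\dots,v_g\}=\{v_i,v_{i+1}\}$, indices taken modulo $g$. Equivalently, it is an induced cycle of length at least six in the vertex–edge incidence graph. Paths also refer to this graph.

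**Theorem 4 (Tucker [18]).** *A hypergraph is not interval if and only if deleting vertices and edges can turn it into one of the following, where $p\ge3$ and $\Pi=\{\{x_i,x_{i+1}\}:1\le i<p\}$:*

1. *a cycle;*
2. *$\Pi$ together with $\{x_1,\dots,x_{p-1},y\}$ and $\{x_2,\dots,x_p,y\}$;*
3. *$\Pi$ together with $\{x_2,\dots,x_{p-1},y\}$;*
4. *the edges $\{1,2\},\{3,4\},\{5,6\},\{2,4,6\}$;*
5. *the edges $\{1,2\},\{3,4\},\{1,2,3,4\},\{1,4,5\}$.*

We call $H$ *locally interval* if every family of at most four of its edges is interval. Otherwise, by Theorem 4, $H$ contains a *small obstruction*: a non-interval subhypergraph with at most four edges and at most six vertices. The remaining obstructions all become cycles after complementation (Appendix A).

**Lemma 5.** *Let $H$ be locally interval. If $F\subseteq E$ is not circular on $Y$, then for some $z\in Y$ the family $F^z$ has a cycle with all vertices in $Y$.*

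If $H$ is locally interval, then so is every $E^z$, by Observation 3. Hence all cycles of $E^z$ have at least five edges. Also, among three intervals with a common point, one lies in the union of the other two. Discarding such edges repeatedly gives the next fact.

**Observation 6.** *Let $H$ be locally interval. If some edges of $E^z$ share a vertex, their union equals the union of at most two of them.*

**Overlap Components.** Two edges *overlap* if they intersect and neither contains the other. Equivalently, they divide $X$ into four nonempty parts, so the relation is the same in every $E^z$. Fulkerson and Gross [10] proved that a family is interval if and only if each connected component of this relation is.

For a component $K$, let $V(K)$ be the union of its edges. A *cell* of $K$ is a maximal subset of $X$ whose vertices lie in the same edges of $K$. An edge outside $K$ is *external* if it contains $V(K)$ or is disjoint from it, and *internal* otherwise. Appendix A proves the following.

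**Lemma 7.** *Let $K$ be a non-interval overlap component with $|V(K)|$ minimum. Every internal edge lies in one cell within $V(K)$, and the internal edges form an interval family.*

## 3 Locally Interval Hypergraphs

In this section $H$ is locally interval but not interval, and $K$ is chosen as in Lemma 7. We first need to know how the rest of $K$ attaches to a cycle. The proof, in Appendix B, adapts the analysis in [8] to edges of any size.

**Lemma 8.** *Let $z\in X$ and $S\subseteq V\cup E$, and let $C$ be a shortest cycle of $K^z-S$. Every edge of $K^z-S$ contains at most two vertices of $C$, and every vertex outside $S$ lies in at most two edges of $C$. In both cases, if there are two, they are consecutive on $C$.*

**Centers and the Rim.** A vertex $y\in X$ is a *center* if $K^y$ has a cycle. The other vertices form the *rim* $R$, which is a union of cells. Centers and rim correspond to the inside and outside atoms in the polygon representation of Benczúr and Goemans [3]; we do not need that representation. By Lemma 5, a center exists and $K$ is circular on $R$.

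Fix a center $z$ that lies in the maximum number of edges of $K$. If this number is zero, then $o$ is a center as well, and we take $z=o$. Let $G=K^z$, and let $U$ be the union of its edges. Then $Z=X\setminus U$ is the cell of $z$, so $R\subseteq U$.

**Lemma 9.** *For every $y\in U$ there is a vertex $p(y)\in R$ that lies in all edges of $G$ containing $y$.*

*Proof.* Among the vertices lying in all these edges, choose $p$ in as many edges of $G$ as possible. Suppose that $p$ is a center, and let $C$ be a shortest cycle of $K^p$. By Observation 6 and Lemma 8, the edges of $K^p$ that contain $z$ together contain at most four vertices of $C$. Let $v$ be a vertex of $C$ in none of them.

If $h\in G$ contains $p$, then $X\setminus h$ is an edge of $K^p$ containing $z$, so $v\in h$. Furthermore, an edge of $C$ that contains $v$ misses both $z$ and $p$. It is thus an edge of $G$ that contains $v$ but not $p$. This contradicts the choice of $p$. ∎

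Fix a cyclic order of $R$ in which each edge of $G$ induces an arc. We first order one representative per cell and then expand the cells. By Lemma 7, we can thereby keep every cell in $R$ contiguous, and also every internal edge within such a cell.

A *gap* is a pair of consecutive vertices, and an edge *covers* the gap if it contains both. The next lemma is proved in Appendix B.

**Lemma 10.** *Every gap is covered by an edge of $G$. No two edges of $G$ together contain $R$, and no four edges of $G$ together cover all gaps.*

**The Corridor.** If $z\ne o$, then $o\in U$, and we set $r=o$. If $z=o$, let $r$ be any vertex of $U$. Let $N$ be the union of the edges of $G$ that contain $r$. By Observation 6, $N=a\cup b$ for two such edges, possibly equal. Let $W=U\setminus N$.

**Lemma 11.** *All centers lie in $N\cup Z$, that is, $W\subseteq R$.*

*Proof.* If $z=o$, all centers lie in $Z$. Otherwise, let $y\in W$. If an edge of $K$ contains $z$, its complement is an edge of $G$ containing $o=r$, and so misses $y$. Thus $y$ lies in every edge of $K$ that contains $z$.

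In addition, some edge of $G$ contains $y$. It misses $o$, so it is an uncomplemented edge of $K$, and it misses $z$. Hence $y$ lies in more edges of $K$ than $z$ does and is not a center. ∎

The set $W$ is a union of cells and avoids $o$, so $W\subseteq V(K)$. Both $a$ and $b$ contain $p(r)$. Therefore $N\cap R$ is an arc whose inner gaps are covered by $a$ and $b$. By Lemma 10 it is not all of $R$. Write the complementary arc $W$ as $w_1,\dots,w_m$, from left to right, and let $w_0,w_{m+1}\in N$ be its neighbors.

Choose $s$ maximum such that some edge $c\in G$ contains $w_0,\dots,w_s$. Choose $t$ minimum such that some edge $c'\in G$ contains $w_t,\dots,w_{m+1}$. Every gap is covered, but $a,b,c,c'$ do not cover all gaps, so
$$1\le s<t\le m.$$

The *corridor vertices* are the $w_i$ with $s<i<t$. The *corridor edges* are the edges of $G$ that cover a gap $(w_i,w_{i+1})$ with $s\le i<t$. Let $P_0$ be a shortest $w_s$–$w_t$ path that uses only the edges $a,b,c,c'$ and the vertices $w_s,w_0,r,w_{m+1},w_t$. Such a path exists because $w_0,w_{m+1}\in a\cup b$ and $r\in a\cap b$.

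**Lemma 12.**

*(a) An edge of $G$ that meets $N$ is not a corridor edge and contains no corridor vertex. Every other edge of $G$ is an interval of $w_1,\dots,w_m$.*

*(b) Every induced $w_s$–$w_t$ path whose edges and inner vertices belong to the corridor forms a cycle of $G$ with $P_0$.*

*Proof.* (a) An edge containing $y\in N$ also contains $p(y)\in N\cap R$. If its arc covers $(w_i,w_{i+1})$, it contains $w_0,\dots,w_{i+1}$ or $w_i,\dots,w_{m+1}$. Hence $i<s$ or $i\ge t$. The arc cannot reach a corridor vertex without covering a gap next to that vertex. An edge that misses $N$ is an arc inside $W$.

(b) All edges of $P_0$ meet $N$, and its inner vertices lie in $N$. By (a), the union of the two paths has no chord. If each path had only one edge, the corridor edge would contain $w_s,\dots,w_t$, and the edge of $P_0$ would contain the rest of $R$. This contradicts Lemma 10. ∎

**Runtime.** To test whether $y$ is a center, try every induced path with four nodes in the incidence graph of $K^y$. Remove the two middle nodes and their neighbors, except for the two ends, and check whether the ends are still connected. The orders are found with [4]. Hence the whole construction takes polynomial time.

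## 4 Deleting Rows and Columns

**Overview.** We compute a constant-size set $B$ that meets some optimal solution. If there is a small obstruction, its vertices and edges will do. Otherwise we use the corridor.

Let $T$ be the set of corridor vertices and corridor edges, and define the *frame*
$$\Phi=\bigl(\{z,r,w_0,w_s,w_t,w_{m+1}\}\setminus\{o\}\bigr)\cup\{a,b,c,c'\}.$$
The frame is disjoint from $T$. It has at most five vertices, since one of $z$ and $r$ is $o$.

For $s\le i<j\le t$, the *cut* $Q_{ij}\subseteq T$ consists of $w_{i+1},\dots,w_{j-1}$ and all corridor edges that contain both $w_i$ and $w_j$. Cuts are nonempty because every gap is covered.

**Bounds and Analysis.** We show that a solution avoiding the frame contains a cut, and that any other cut serves equally well.

**Lemma 13.** *Every solution $S$ with $S\cap\Phi=\emptyset$ contains a cut.*

*Proof.* Suppose not. Then any two successive undeleted vertices among $w_s,\dots,w_t$ share an undeleted corridor edge. Take a shortest $w_s$–$w_t$ path through the undeleted part of the corridor. By Lemma 12(b), it extends to a cycle of $K^z-S$. As $z\notin S$, this contradicts Observation 3. ∎

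**Lemma 14.** *If $S$ is a solution with $S\cap\Phi=\emptyset$ and $Q$ is any cut, then $S'=(S\setminus T)\cup Q$ is a solution.*

*Proof.* There is no overlap between the three families of internal edges, external edges, and $K$. Deletions create no overlaps, so we can check the families separately.

The internal edges are interval by Lemma 7. The same external edges survive $S$ and $S'$, and every restored vertex lies in the same external edges as $w_s\notin S$. We can therefore insert the restored vertices next to $w_s$.

Suppose that $K-S'$ is not interval. By Lemma 5, there is a center $y\notin S'$ such that $K^y-S'$ has a cycle. By Lemma 11, $y\in Z\cup N$. In particular $y\notin T$, so $y\notin S$.

*Case 1: $y\in Z$.* Then $K^y=G$. Take a shortest cycle of $G-Q$, and replace each of its vertices $v\in N$ by $p(v)$. The vertex $p(v)$ lies in $N$, hence outside $Q$. By Lemma 8 it lies in exactly the same two cycle edges as $v$. We obtain a cycle of $G-Q$ with all vertices in $R\setminus Q$.

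Let $Q=Q_{ij}$. No edge outside $Q$ contains all of $w_i,\dots,w_j$. Opening the cyclic order between $w_i$ and $w_j$ thus shows that $G-Q$ is interval on $R\setminus Q$, a contradiction.

*Case 2: $y\in N$, say $y\in a$.* Then $\bar a=X\setminus a$ is an edge of $K^y$ that survives $S'$. Let $C$ be a shortest cycle of $K^y-S'$. By Lemma 8, $\bar a$ contains at most two vertices of $C$. If it contains two, they are consecutive, and we replace the edge between them by $\bar a$. Now every edge of $C$ other than $\bar a$ has a vertex in $a\subseteq N$.

For an edge $h$ of $C$, consider its version in $G$. If this version is $X\setminus h$, it contains $y\in N$. If it is $h$, then $h\ne\bar a$, so it meets $N$ as well. By Lemma 12(a), it is not a corridor edge and contains no corridor vertex. It also misses $z$.

Consequently, $C$ has no corridor edge, and all corridor vertices lie in the same edges of $C$ as $z$. At most one vertex of $C$ is thus a corridor vertex or $z$; if there is one, replace it by $z$. The resulting cycle of $K^y$ avoids $S'\cup T\supseteq S$. Since $y\notin S$, this contradicts Observation 3. ∎

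**Lemma 15.** *If $H$ is not interval, we can compute in polynomial time a set $B\subseteq V\cup E$ that meets some optimal solution. It has at most six vertices, at most five edges, and at most ten elements in total.*

*Proof.* A small obstruction can be found by enumeration, and every solution meets it. If there is none, let $Q$ be a minimum-weight cut, and let $B$ consist of $\Phi$ and one element of $Q$.

Suppose that an optimal solution $S$ avoids $\Phi$. By Lemma 13, $S\cap T$ weighs at least as much as $Q$. By Lemma 14, $(S\setminus T)\cup Q$ is then optimal too, and it meets $B$. ∎

Assume that a solution of finite weight exists, and discard the elements of infinite weight from $B$. At most $\rho$ elements remain, where $\rho=6$ for columns, $\rho=5$ for rows, and $\rho=10$ in general. For unit weights, branching on the element to delete gives a search tree with at most $\rho^k$ leaves.

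For the approximation we use the local-ratio method [1]. In round $i$, compute $B$, subtract its minimum weight $\varepsilon_i$ from all its elements, and delete one element of weight zero. Stop when the hypergraph is interval. Since some optimal solution meets $B$, round $i$ lowers the optimum by at least $\varepsilon_i$. Hence $\sum_i\varepsilon_i\le\mathrm{OPT}$. The deleted elements have lost all their weight, so their original weight is at most $\rho\sum_i\varepsilon_i$. This proves our main result.

**Theorem 16.** *On arbitrary matrices, weighted C1P Deletion has a polynomial-time $\rho$-approximation, and the existence of a solution with $k$ deletions can be decided in $\rho^k\cdot\mathrm{poly}(|H|)$ time. Here $\rho=6$ for columns, $\rho=5$ for rows, and $\rho=10$ for both.*

**Remark.** A graph is an interval hypergraph exactly if it is a disjoint union of paths. If we attach two leaves to every vertex of a graph, the optimum of column deletion equals the vertex cover number of the original graph. Thus there is no approximation scheme unless P = NP, and no $2^{o(k)}\cdot\mathrm{poly}$ algorithm under the Exponential Time Hypothesis.

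## 5 Flipping Entries

We again compute a small branching set $B$, now consisting of flips. If $H$ has a small obstruction, we take its at most 24 vertex–edge pairs. So assume that $H$ is as in Sect. 3. In the definition of $B$, pairs that involve $o$ are always omitted.

A solution may reorder the corridor and move other vertices into it. The next lemma lets us concentrate all such changes at one gap. For an interval $h$ and a gap $\gamma$ of a sequence, let $\lambda_\gamma(h)$ be the smaller of the numbers of elements of $h$ on the two sides of $\gamma$.

**Lemma 17.** *Color a sequence red and blue so that its first element is red and its last is blue. There is a random gap $\gamma$ of the sequence such that every interval $h$ satisfies*
$$\mathbb E[\lambda_\gamma(h)]\le\min\{\mathrm{red}(h),\mathrm{blue}(h)\},$$
*where $\mathrm{red}(h)$ and $\mathrm{blue}(h)$ count the elements of each color.*

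The proof is in Appendix C. Cao [6] showed a related single-position property for edge cuts in unit interval editing.

**A Greedy Path.** Let $G^*$ consist of $G$, the internal edges, and the external edges, the latter complemented where necessary so that they miss $V(K)$. For complemented edges we swap $\alpha$ and $\beta$. A set of flips makes $H$ interval exactly if it makes $G^*$ circular. By Lemma 12(a) and our order within the cells, every edge of $G^*$ that contains a corridor vertex is an interval of $W$.

Set $u_0=w_s$. Given $u_{x-1}\ne w_t$, let $f_x$ be a corridor edge containing $u_{x-1}$ that extends farthest to the right. If $w_t\in f_x$, set $u_x=w_t$ and $\ell=x$. Otherwise let $u_x$ be the last vertex of $f_x$. The process advances because every gap is covered.

Since $f_x$ contains the whole cell of $u_{x-1}$, the following holds for internal edges too:

> (∗) For $1\le x<\ell$, an edge of $G^*$ that is an interval of $W$ and contains $u_{x-1}$ does not extend beyond $u_x$.

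Hence $u_0,f_1,u_1,\dots,f_\ell,u_\ell$ is an induced path. Together with $P_0$ it forms a cycle $C$ of $G$.

For $1\le x<\ell$, the *block* $D_x$ consists of the vertices after $u_{x-1}$, up to and including $u_x$. By (∗), an edge meets at most two blocks. For $x\le\ell-2$, an edge *leaves* $D_x$ if it contains $u_x$ and its right neighbor. By (∗), such an edge lies in $D_x\cup D_{x+1}$. The edge $f_{x+1}$ is an example.

**The Branching Set.** Let $\mu=6k+2$. If $\ell\le2\mu+2$, let $B$ contain all flips $(v,h)$ where $h$ is an edge of $C$, and $v$ is $z$ or a vertex of $C$. Every solution uses one of these $O(k^2)$ flips.

Otherwise, let $P$ be the part of $C$ that runs from $u_{\ell-\mu-1}$ via $u_\ell$, $P_0$, and $u_0$ to $u_\mu$. Put into $B$ all flips $(v,h)$ where $h$ is an edge of $P$, and $v$ is $z$ or a vertex of $P$.

In addition, consider every triple $(i,j,q)$ with
$$1\le i<\mu,\qquad \ell-\mu\le j\le\ell-2,\qquad 1\le q\le k+1.$$
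Let $D=D_{i+1}\cup\dots\cup D_j$. An edge is *deep* if it is a nonempty subset of $D$. A gap between two vertices of $D$ is *admissible* if it splits neither $D_{i+1}$ nor $D_j$. Only deep edges cover admissible gaps. Choose an admissible gap $\gamma^*$ that minimizes
$$\mathrm{cost}_q(\gamma)=\sum_{h\text{ deep}}\min\{q\,\alpha_h,\ \beta_h\,\lambda_\gamma(h)\}.$$
Pick one edge $h^*$ covering $\gamma^*$. Add to $B$ the flips of $h^*$ with $z$ and with the two vertices of $\gamma^*$. In total, $|B|=O(k^3)$.

**Lemma 18.** *If there is a solution of cost at most $k$, then there is one that contains a flip of $B$.*

*Proof.* We may assume that $\ell>2\mu+2$. Let $F$ be a solution of cost at most $k$ that avoids $B$. Let $\sigma$ be a cyclic order of $X$ in which all edges of $G^*$ are arcs after applying $F$.

*Quiet blocks.* Call a block *quiet* if no flip of $F$ involves one of its vertices or an edge that meets it. Each flip spoils at most three blocks. We can therefore choose $i$ and $j$ in the ranges above such that $D_i$, $D_{i+1}$, and $D_j$ are quiet.

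On the vertices of $P$ and $z$, the edges of $P$ are unchanged. Up to reflection, $\sigma$ thus contains
$$u_{i-1},\ u_i,\ u_{i+1},\ z,\ u_{j-1},\ u_j,\ u_{j+1}$$
in this cyclic order.

*Splitting the order.* The edges $f_i$ and $f_j$ are unchanged. Split $\sigma$ after the last vertex of each of these two arcs. Let $A$ be the part that contains $z$, and let $A'$ be the other part. Then $f_i$ is a final segment of $A'$, and $f_j\subseteq D$ is a final segment of $A$.

Let $x\in\{i,j\}$, and let $h$ leave $D_x$. This edge is unchanged. It contains $u_x$ and a vertex outside $f_x$, but not $u_{x-1}$, so it passes the splitting point after $f_x$. It ends before $z$ if $x=i$, and before $u_i$ if $x=j$. As $h\cap f_x=h\cap D_x$, we obtain:

> (∗∗) In $\sigma$, the set $h\cap D_x$ directly precedes the splitting point after $f_x$, and $h\cap D_{x+1}$ directly follows it.

Taking $h=f_{i+1}$ shows that $D_{i+1}$ is an initial segment of $A$. Taking $h=f_{j+1}$ shows that $A$ ends with a vertex of $D_j$. An edge that is originally disjoint from $D$ gains no vertex of these two quiet blocks. After the flips, it therefore lies entirely in $A$ or entirely in $A'$.

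*The cost on deep edges.* Let $I=A\setminus D$, and note that $z\in I$. For $y\in I$, let $E_y$ be the set of deep edges to which $F$ adds $y$. Fix $y\in I$ minimizing $\sum_{h\in E_y}\alpha_h$. If $o\in I$ or $|I|>k$, then $E_y=\emptyset$, and we set $q=k+1$. Otherwise we set $q=|I|$.

Color a vertex of $D$ red if it is met on the way from $u_i$ to $y$ along $\sigma$, and blue otherwise. Then $D_{i+1}$ is red and $D_j\subseteq f_j$ is blue. After the flips, a deep edge outside $E_y$ is an arc that misses $u_i$ and $y$. It has thus lost all its red vertices or all its blue vertices. Hence $F$ spends at least
$$L=q\sum_{h\in E_y}\alpha_h+\sum_{h\text{ deep},\ h\notin E_y}\beta_h\min\{\mathrm{red}(h),\mathrm{blue}(h)\}$$
on deep edges.

Apply Lemma 17 to $D$ in the order of $W$. The random gap never splits a monochromatic interval, so it is admissible. Its expected $\mathrm{cost}_q$ is at most $L$. The gap $\gamma^*$ chosen for $(i,j,q)$ therefore satisfies $\mathrm{cost}_q(\gamma^*)\le L\le k$.

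*A new solution.* From $F$, keep only the flips $(v,h)$ with $v\notin D$ and $h\cap D=\emptyset$. For each deep edge covering $\gamma^*$, either add all of $I$ or remove its smaller side, according to which term attains the minimum in $\mathrm{cost}_q(\gamma^*)$. The first option is never chosen when $q=k+1$. The new set of flips thus avoids $o$ and costs no more than $F$. On the edge $h^*$ it contains a flip of $B$.

Finally, arrange $X$ cyclically as
$$A'\setminus D,\qquad D\text{ up to }\gamma^*,\qquad I,\qquad D\text{ after }\gamma^*,$$
using $\sigma$ on the first and third parts and the order of $W$ on the others. An edge originally disjoint from $D$ is now an interval of $A'\setminus D$ or of $I$. Deep edges are arcs by construction. Every other edge leaves $D_i$ or $D_j$ and is an arc by (∗∗). ∎

The algorithm tries each flip of $B$, subtracts its cost from $k$, and recurses. The depth is at most $k$. By Lemma 18, some branch succeeds if a solution exists. Conversely, a successful branch gives a solution within the budget after repeated flips are canceled.

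**Theorem 19.** *On arbitrary matrices, C1P Editing can be solved in $2^{O(k\log k)}\cdot\mathrm{poly}(|H|)$ time. This includes the cases where only zeros or only ones may be flipped.*

**Remark.** Theorems 16 and 19 extend to the circular-ones property. Try every column as one that the solution leaves untouched, complement the rows that contain it, and let it play the role of $o$. If there is no such column, then either all columns are deleted or, for flips, there are at most $k$ columns and we can try all their orders.

# Appendix

## A Preliminaries: Proofs

*Proof of Lemma 5.* Pick $x_0\in Y$. By Observation 3, $F^{x_0}$ is not interval on $Y$, although any four of its edges are. It thus contains a configuration of type 1, 2, or 3 from Theorem 4. This configuration avoids $x_0$, which lies in no edge.

For type 1, take $z=x_0$. Otherwise take $z=y$, and note that $(F^{x_0})^y=F^y$. In type 2, the two complemented edges induce $\{x_p,x_0\}$ and $\{x_0,x_1\}$, which closes $\Pi$ to a cycle on $x_0,\dots,x_p$. In type 3, the complemented edge induces $\{x_p,x_1\}$ on $x_1,\dots,x_p$, again closing a cycle. ∎

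*Proof of Lemma 7.* An edge $f\notin K$ overlaps no edge of $K$. Suppose that $f$ contains $e\in K$, and let $e'$ overlap $e$. Then $e'$ meets $f$ and does not contain $f$, so $e'\subseteq f$. By connectivity, $f\supseteq V(K)$.

An internal edge $f$ therefore contains no edge of $K$. Each edge of $K$ then contains $f$ or is disjoint from it, so $f$ lies in one cell within $V(K)$.

Internal edges overlap only internal edges of the same cell. As $K$ has two overlapping edges, each such cell is smaller than $V(K)$. By the choice of $K$, all components of internal edges are interval, and hence so is their union. ∎

## B Locally Interval Hypergraphs: Proofs

*Proof of Lemma 8.* Suppose that an edge $f$ contains at least two but not all vertices of a cycle. Take a maximal run of cycle vertices outside $f$, together with its two neighbors on the cycle. The edge $f$ closes this path to a cycle on a subset of the old vertices. The new cycle is shorter unless $f$ contains exactly two vertices of the old one, and these are consecutive.

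The same shortcut works with the roles of vertices and edges exchanged. No vertex lies in all edges of a cycle, since by Observation 6 two edges would then contain its at least five vertices. It remains to show that no edge of $K^z$ contains all vertices of a cycle of $K^z$.

Suppose that $f_0$ does. Among the cycles of $K^z$ with all vertices in $f_0$, choose a shortest one, with vertices $v_i$ and edges $e_i$. By the shortcut argument, each edge of $K^z$ contains all of the $v_i$, or at most two consecutive ones. Let $M=\bigcup_i e_i$, and let $f\in K^z$ meet $M$.

For any $i$, the edges $e_{i-1},e_i,e_{i+1},f$ have an interval order. In it, $v_{i-1},v_i,v_{i+1},v_{i+2}$ occur in this order or its reverse. The set $J$ of vertices between $v_{i-1}$ and $v_{i+2}$ satisfies $e_i\subseteq J\subseteq M$. There are two cases.

- If $f$ contains all cycle vertices, then $f\supseteq J\supseteq e_i$. This holds for every $i$, so $f\supseteq M$.
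- Otherwise, choose $i$ such that $f$ meets $e_i$ and contains no cycle vertex other than $v_i$ and $v_{i+1}$. Then $f\subseteq J\subseteq M$.

Thus every edge of $K^z$ is disjoint from $M$, contains $M$, or is a subset of $M$ that misses a cycle vertex. Edges of the third kind overlap only edges of the third kind, and they include the $e_i$. Since $K^z$ is overlap-connected, all its edges are of the third kind. This contradicts the existence of $f_0$. ∎

*Proof of Lemma 10.* Take a shortest cycle of $G$ and replace every vertex $v$ by $p(v)$. By Lemma 8, $p(v)$ lies in exactly the same cycle edges as $v$. We obtain a shortest cycle with all vertices in $R$.

The arcs of its edges join successive cycle vertices around $R$, so they cover all gaps. The cycle has at least five vertices, and each edge of $G$ contains at most two of them. Hence no two edges together contain $R$.

Now let $h_1,\dots,h_g$ be an inclusion-minimal family covering all gaps; we have $g\ge3$. Each $h_i$ covers a gap $\gamma_i$ that no other member covers. Number the edges in the cyclic order of these gaps, which divide $R$ into $g$ segments.

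The arc of $h_i$ lies in the two segments next to $\gamma_i$. The segment between $\gamma_{i-1}$ and $\gamma_i$ thus meets only $h_{i-1}$ and $h_i$, in an initial and a final part, respectively. All its gaps are covered, so these parts share a vertex $v_i$. The $v_i$ and $h_i$ form a cycle, whence $g\ge5$. ∎

## C Flipping Entries: Proofs

*Proof of Lemma 17.* We use the convex-minorant construction from isotonic regression [2]. Number the elements $1,\dots,n$, and let $\psi(x)$ count the blue elements among the first $x$. Let $\varphi$ be the greatest convex function on $\{0,\dots,n\}$ with $\varphi\le\psi$. It agrees with $\psi$ at $0$, at $n$, and wherever its slope changes.

The slopes $\delta_x=\varphi(x)-\varphi(x-1)$ are nondecreasing. The linear functions $0$ and $\psi(n)-n+x$ lie below $\psi$, and hence below $\varphi$. They equal $\psi$ at $0,1$ and at $n-1,n$, respectively. So $\delta_1=0$ and $\delta_n=1$. Choose the gap after $x$ with probability $\delta_{x+1}-\delta_x$.

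Let $h=\{i,\dots,j\}$. If $\delta_i=\delta_j$, the gap never splits $h$, and we are done. Otherwise, let $x'$ be the last index with slope $\delta_i$, so that $i\le x'<j$ and $\varphi(x')=\psi(x')$. Counting the elements to the right of a gap that splits $h$ gives
$$\mathbb E[\lambda_\gamma(h)]\le\sum_{x=i}^{j}(\delta_x-\delta_i)\le\varphi(j)-\varphi(x')\le\psi(j)-\psi(x')\le\mathrm{blue}(h).$$

Likewise, let $x''$ be the last index with slope less than $\delta_j$, so that $i\le x''<j$ and $\varphi(x'')=\psi(x'')$. Counting the elements to the left gives
$$\mathbb E[\lambda_\gamma(h)]\le\sum_{x=i}^{j}(\delta_j-\delta_x)\le\sum_{x=i}^{x''}(1-\delta_x)\le(x''-i+1)-\bigl(\psi(x'')-\psi(i-1)\bigr)\le\mathrm{red}(h).$$
∎

## D Open Problems

- Can the ratio 6 for column deletion be lowered? The reduction from vertex cover leaves room for a ratio of 2.
- Do column deletion and editing have polynomial kernels?
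- Can editing be solved in $2^{O(k)}\cdot\mathrm{poly}$ time?
- Does editing have a constant-factor approximation? Our branching set grows with $k$, so the argument of Sect. 4 does not give one.
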